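\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Which secant varieties are $\mathbb{Q}$-Gorenstein?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Secant varieties of Veronese and Segre varieties parametrize forms and tensors of bounded border rank. We show that the canonical divisor of a normalized higher secant variety is almost never $\Q$-Cartier. For a surface embedded by a large power of an ample line bundle, this holds for every proper secant variety. For ternary forms it holds in every degree $d\geq 7$, and this bound is sharp. In dimension $n\geq 3$ it holds for all but at most the last $n-1$ proper secant varieties. We also give an effective version for Segre--Veronese varieties. The proof combines a computation of the canonical class along a contracted fiber with a codimension estimate for the ramification of the secant map.
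\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, embedded by a very ample line bundle $L$, and put $N=h^0(X,L)$. The \textit{$r$-th secant variety} $\sigma_r\subseteq\bP^{N-1}$ is the closure of the union of the spans of $r$ points of $X$. We write $\sigma_r^\nu$ for its normalization, and we call $\sigma_r$ \textit{proper} if it is not all of $\bP^{N-1}$. A normal variety is \textit{$\Q$-Gorenstein} if its canonical divisor is $\Q$-Cartier. We do not require it to be Cohen--Macaulay. In this paper we ask when $\sigma_r^\nu$ is $\Q$-Gorenstein.

Secant varieties of rational normal curves are always $\Q$-Gorenstein \cite{CMSV}, and the singularities of secant varieties of curves of large degree are described in \cite{ENP}. For $r=2$, the Gorenstein secant varieties of Segre varieties were classified by Micha{\l}ek, Oeding and Zwiernik \cite{MOZ}, and those of Segre--Veronese varieties by Khadam, Micha{\l}ek and Zwiernik \cite{KMZ}. Oeding \cite{Oeding} took up the question for larger $r$ and found further arithmetically Gorenstein examples. The general results on singularities in dimension $n\geq2$, such as \cite{Ullery,ChouSong,CLPS}, fix $r$ and then take $L$ positive enough that the Hilbert scheme of points can be used to resolve $\sigma_r$. For $L=A^{d}$ this approach confines $r$ to be $O(d)$, while the number of proper secant varieties is of order $d^n$. From now on we assume $n\geq 2$.

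Our main result is uniform in $r$.

\begin{theorem}\label{thm:main}
Let $A$ be an ample line bundle on $X$. There is an integer $d_0$ with the following property. Let $L=A^{d}$ with $d\geq d_0$, and let $r\geq2$ be such that $\sigma_r$ is proper. If $n\geq3$, assume that $\sigma_r$ has codimension at least $n^2-1$. Then $\sigma_r^\nu$ is not $\Q$-Gorenstein.

For $(X,A)=(\bP^2,\cO(1))$ one can take $d_0=7$. This is sharp: for $d=6$, the variety $\sigma_r^\nu$ is $\Q$-Gorenstein for all $r\leq7$.
\end{theorem}

In particular, the secant varieties in the first part of the theorem are never normal and Gorenstein, and their normalizations are never $\Q$-factorial. For products of projective spaces we have an effective statement, which also applies in low degree.

\begin{theorem}\label{thm:SV}
Let $X=\bP^{n_1}\times\dots\times\bP^{n_k}$ and $L=\cO(d_1,\dots,d_k)$, where $\sum d_i\geq3$, and put $e=\max d_i$. If $r\geq2$ and
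\[
N-r(n+1)\geq(e+1)(n+1)^2,
\]
then $\sigma_r^\nu$ is not $\Q$-Gorenstein.
\end{theorem}

\begin{example}
For $m\times m\times m$ tensors there are about $m^2/3$ proper secant varieties, and Theorem~\ref{thm:SV} applies to all but $O(m)$ of them. It applies to the variety $\sigma_m$ of tensors of minimal border rank as soon as $m\geq20$.
\end{example}

We do not know a resolution of $\sigma_r$ in this range, or even a list of its boundary divisors. The proof avoids both, and uses only the following two generic conditions. For a finite subscheme $Z\subset X$, let $2Z$ be the scheme defined by $I_Z^2$. Call $Z$ \textit{independent} if it imposes independent conditions on $H^0(X,L)$. We say that $(X,L)$ is \textit{$r$-unramified} if:
\begin{enumerate}
\item[(U1)] the tuples of distinct points $(p_1,\dots,p_r)$ for which $2p_1\cup\dots\cup2p_r$ is dependent form a subset of codimension at least $2$ in $X^r$;
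\item[(U2)] $2\xi\cup2p_2\cup\dots\cup2p_{r-1}$ is independent for general points $p_1,\dots,p_{r-1}$ and a general length two scheme $\xi$ supported at $p_1$.
\end{enumerate}
The set in (U1) is the Terracini locus studied in \cite{BC}. Under these conditions we obtain an adjunction formula on a blowup of $X$.

\begin{theorem}\label{thm:canonical}
Suppose that $r\geq 2$ and $(X,L)$ is $r$-unramified. Let $\Delta$ be an effective $\Q$-divisor on $\sigma_r^\nu$ such that $K_{\sigma_r^\nu}+\Delta$ is $\Q$-Cartier. Let $F$ be the blowup of $X$ at $r-1$ general points, with exceptional divisors $e_i$, and put $M=L-2\sum e_i$. Then
\[
K_F+tM+\Delta_F\sim_\Q0
\]
for some $t\in\Q$ and some effective $\Q$-divisor $\Delta_F$. If $\Delta=0$ then $\Delta_F=0$, and if $(\sigma_r^\nu,\Delta)$ is log canonical then $t\geq0$. In particular, if $\sigma_r^\nu$ is $\Q$-Gorenstein, then
\begin{equation}\label{eq:cond}
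2K_X+(n-1)L\sim_\Q0.
\end{equation}
\end{theorem}

It remains to verify (U1) and (U2). The difficulty is that (U1) concerns special configurations of points, whereas interpolation theorems concern general ones. The next result bridges this gap. Recall that $L$ is \textit{$3$-jet ample} if every union of fat points whose multiplicities sum to at most $4$ is independent.

\begin{theorem}\label{thm:triple}
Let $L$ be $3$-jet ample. Then $(X,L)$ is $2$-unramified. If $r\geq3$ and
\[
3p_1\cup3p_2\cup2p_3\cup\dots\cup2p_{r-1}
\]
is independent for general points $p_i$, then $(X,L)$ is $r$-unramified.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem~\ref{thm:main} is complete for surfaces. For $n\geq3$ it leaves out the largest proper secant varieties, at most $n-1$ of them, and we do not settle those cases. Our results also concern only the normalization. A non-normal $\sigma_r$ can be Gorenstein, for instance when it is a hypersurface.
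\item Exactly eleven Segre--Veronese varieties with $\sum d_i\geq3$ satisfy \eqref{eq:cond}. They are listed in Section~\ref{sec:SV}. The Veronese varieties among them correspond to ternary sextics, quaternary quartics and cubics in six variables. These are also the three cases in which generic identifiability fails in \cite[Theorem 1.1]{COV}.
\item Adding a boundary does not help much. In the situation of Theorem~\ref{thm:main}, $\sigma_r^\nu$ carries no log canonical pair once $r$ exceeds a constant depending only on $X$ (Corollary~\ref{cor:lc}). For curves, the existence of such a pair depends only on the genus \cite{ENP}.
\item The blowup $F$ and the divisor $M$ are familiar from the case $r=2$, where they describe a fiber of the secant bundle and its conormal bundle \cite{Ullery,ChouSong}. See \cite{CLPS} for fixed larger $r$. What is new here is that this fiber still controls the canonical class when $r$ is comparable to the generic rank.
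\end{enumerate}
\end{remark}

\section{Preliminaries}

Put $V=H^0(X,L)^\vee$. For a finite subscheme $Z$, let $\spn{Z}\subseteq V$ be the image of $H^0(Z,L|_Z)^\vee$. After choosing local coordinates and a trivialization of $L$, we regard the elements of $\spn{mp}$ as differential operators of order less than $m$, evaluated at $p$. If $\xi$ has length two and tangent direction $v$, then $2\xi$ has length $2n+2$ and
\begin{equation}\label{eq:2xi}
\spn{2\xi}=\operatorname{span}\{1,\ \partial_j,\ \partial_v\partial_j,\ \partial_v^3\ :\ 1\leq j\leq n\}.
\end{equation}
A section $h$ that is singular at $p$ has a Hessian $\Hess_ph$, which is a symmetric bilinear form on $T_pX$.

\subsection{Interpolation at General Points}
We use two interpolation theorems.

\begin{theorem}[Alexander--Hirschowitz \cite{AH}]\label{thm:AH}
Let $A$ be ample on $X$ and let $m\geq1$. There is an integer $d_0$ such that, for all $d\geq d_0$ and every union $Z$ of general fat points of multiplicities at most $m$, the map $H^0(X,A^d)\to H^0(Z,A^d|_Z)$ has maximal rank.
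\end{theorem}

\begin{theorem}[Mignon \cite{Mignon}]\label{thm:Mignon}
Let $Z\subset\bP^2$ be a union of general fat points of multiplicities $4\geq m_1\geq m_2\geq\cdots\geq0$. If $d\geq m_1+m_2+m_3$, then $H^0(\cO_{\bP^2}(d))\to H^0(\cO_Z(d))$ has maximal rank.
\end{theorem}

For homogeneous varieties we use a form of the stationarity lemma of Taveira Blomenhofer and Casarotti \cite{TBC}. We include its proof.

\begin{lemma}\label{lem:stationary}
Suppose that a connected algebraic group $G$ acts irreducibly on $V$ and preserves $X$. Let $W\subseteq V$ be a subspace of dimension $a$, and suppose that $(s+a-1)(n+1)<N$. Then $W\cap\sum_{i=1}^s\spn{2p_i}=0$ for general $p_1,\dots,p_s$.
\end{lemma}

\begin{proof}
For general $p\in X^j$, put $\Sigma(p)=\sum_{i=1}^j\spn{2p_i}$ and $b_j=\dim(W\cap\Sigma(p))$. The sequence $b_j$ is nondecreasing.

Suppose that $b_j=b_{j+1}>0$. Then $W\cap\Sigma(p)$ is unchanged when we add a general point and delete one of the original points. Hence it is a fixed nonzero subspace $U$, independent of the general tuple $p\in X^j$. It follows that $gU\subseteq\Sigma(p)$ for general $g\in G$. These translates span $V$, so $j(n+1)\geq N$.

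Thus $b_s>0$ would imply $b_s<b_{s+1}<\dots<b_{s+a}$. This is impossible, because $b_{s+a}\leq a$.
\end{proof}

\subsection{Coordinates Near a Collision}\label{sec:chart}
Fix $r\geq2$. Let $H\subset\Hilb^r(X)$ be the open set of independent schemes whose support has at least $r-1$ points. It is smooth and irreducible, and the nonreduced schemes form an irreducible divisor $D\subset H$. Define
\[
Y=\{(Z,z): Z\in H,\ 0\neq z\in\spn{Z}\},\qquad \pi\colon Y\to V,\quad \pi(Z,z)=z.
\]
Then $Y$ is smooth of dimension $r(n+1)$. When $Z=\{p_1,\dots,p_r\}$ is reduced, we write $z=\sum\lambda_i$ with $\lambda_i\in\spn{p_i}=L_{p_i}^\vee$, and we call the $\lambda_i$ the \textit{coefficients} of $z$. Let $E\subset Y$ be the closure of the locus where $Z$ is reduced and some coefficient vanishes. It is an irreducible divisor.

Near a point of $D$, write the two colliding points in local coordinates as $x\pm\epsilon v$, where $v=(1,w_2,\dots,w_n)$. Then $x$, $w$ and $\tau=\epsilon^2$ are coordinates on the Hilbert scheme of two points. The span of the two points consists of the functionals
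\begin{equation}\label{eq:chart}
h\longmapsto \alpha\,\frac{h(x+\epsilon v)+h(x-\epsilon v)}{2}+\beta\,\frac{h(x+\epsilon v)-h(x-\epsilon v)}{2\epsilon}.
\end{equation}
So $x,w,\tau,\alpha,\beta$, together with the remaining points and their coefficients, are local coordinates on $Y$. The coefficients of the two colliding points are $\lambda_\pm=(\alpha\pm\beta/\epsilon)/2$, and they satisfy
\begin{equation}\label{eq:product}
\beta^2-\tau\alpha^2=-4\tau\lambda_+\lambda_-.
\end{equation}
Where the remaining coefficients are nonzero, $E$ is defined by $\beta^2-\tau\alpha^2$.

\subsection{Reduction to a Single Divisor}
Let $S$ be the normalization of the affine cone over $\sigma_r$, with its vertex removed. It is a $\mathbb{G}_m$-bundle over $\sigma_r^\nu$. The map $\pi$ lifts to a dominant morphism $\nu\colon Y\to S$.

\begin{lemma}\label{lem:etale}
If $(X,L)$ is $r$-unramified, then $\nu$ is generically finite, and it is \'etale at the generic point of every prime divisor of $Y$ other than $E$.
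\end{lemma}

\begin{proof}
If $Z$ is reduced and all coefficients of $z$ are nonzero, then the image of $d\pi$ at $(Z,z)$ is $\spn{2Z}$. By (U1), $d\pi$ is injective at such points outside a set of codimension $2$.

The only other divisor to consider is the preimage of $D$. At $\tau=0$, the partial derivatives of \eqref{eq:chart} with respect to $\alpha,\beta,w_j,x_j,\tau$ are
\[
1,\qquad \partial_v,\qquad \beta\partial_j\ \ (j\geq 2),\qquad \alpha\partial_j+\beta\partial_j\partial_v,\qquad \tfrac{\alpha}{2}\partial_v^2+\tfrac{\beta}{6}\partial_v^3.
\]
For $\beta\neq0$ they span the space \eqref{eq:2xi}. By (U2), $d\pi$ is injective at a general point over $D$.

It follows that $\dim S=\dim Y$, and that $\nu$ is unramified at a general point of each prime divisor other than $E$. Such a divisor maps onto a dense subset of a divisor of $S$. Since $S$ is normal, it is smooth at a general point of this image, and so $\nu$ is \'etale there.
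\end{proof}

\section{Canonical classes and ramification}

\subsection{The Canonical Class Along a Fiber}
In this subsection we assume that $(X,L)$ is $r$-unramified. Let $B$ be the smooth variety of pairs $(Z',z)$, where $Z'=\{p_1,\dots,p_{r-1}\}$ is reduced, $2Z'$ is independent, and $z\in\spn{Z'}$ has all its coefficients nonzero. Given such a pair, let $F$ be the blowup of $X$ along $Z'$.

Each $y\in F$ determines a scheme $Z_y\supset Z'$ of length $r$, obtained by adding either a point or a tangent direction. Let $F^\circ\subseteq F$ be the open set where $Z_y$ is independent. It contains the divisors $e_i$, because $2Z'$ is independent. For general $Z'$, its complement has codimension at least $2$ by (U1). We have a morphism
\[
\iota\colon F^\circ\to E\subset Y,\qquad y\mapsto(Z_y,z).
\]

\begin{lemma}\label{lem:fiber}
On $F^\circ$ we have $\iota^*(K_Y+E)\sim K_F$ and $\iota^*E\sim-M$.
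\end{lemma}

\begin{proof}
As $(Z',z)$ varies, the varieties $F^\circ$ form a smooth family $\widetilde E\to B$, and $\widetilde E$ dominates $E$. We claim that $E$ is smooth along the image of $\widetilde E$ and that $\widetilde E\to E$ is \'etale. This is clear away from the $e_i$, where exactly one coefficient vanishes.

Near $e_1$, use the chart of Section~\ref{sec:chart} with $p_1=x+\epsilon v$ and $y=x-\epsilon v$. On $\widetilde E$ we have $\lambda_-=0$ and $\alpha=\lambda_+\neq0$. So $E=\{\beta^2=\tau\alpha^2\}$ is smooth there, with coordinates $x,w,\alpha$ and $\epsilon=\beta/\alpha$, together with the remaining points and coefficients. These are also coordinates on $\widetilde E$, in which $e_1$ is cut out by $\epsilon$. This proves the claim. Since $F^\circ$ is a fiber of $\widetilde E\to B$, the first formula follows by adjunction.

Away from the $e_i$, the divisor $E$ is defined by the coefficient of $y$, which lies in $L_y^\vee$. This identifies $\iota^*\cO_Y(-E)$ with $L$ there. Near $e_1$, equation \eqref{eq:product} shows that a local equation of $E$ is a unit times $\epsilon^2\lambda_-$. Therefore the identification extends to an isomorphism $\iota^*\cO_Y(-E)\cong L(-2\sum e_i)$.
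\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
Pull $\Delta$ back to $S$, keeping the same notation. By Lemma~\ref{lem:etale}, we can write
\begin{equation}\label{eq:discrepancy}
K_Y+\Delta_Y=\nu^*(K_S+\Delta)+(t-1)E,
\end{equation}
where $\Delta_Y$ is effective, does not contain $E$, and is zero if $\Delta=0$. By the ramification formula, $t$ is a positive multiple of the log discrepancy of $(S,\Delta)$ along the restriction of $\operatorname{ord}_E$ to the function field of $S$. So $t\geq0$ if the pair is log canonical.

Take $(Z',z)\in B$ general. Then $\iota(F^\circ)$ is not contained in the support of $\Delta_Y$, and so $\iota^*\Delta_Y$ is effective. The map $\pi\circ\iota$ is constant. Since $S\to V$ has finite fibers and $F^\circ$ is connected, $\nu\circ\iota$ is constant too. Pulling back \eqref{eq:discrepancy} and applying Lemma~\ref{lem:fiber}, we obtain
\[
K_F+tM+\iota^*\Delta_Y\sim_\Q0
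\]
on $F^\circ$. The complement of $F^\circ$ has codimension at least $2$, so the relation extends to $F$, with $\Delta_F$ the closure of $\iota^*\Delta_Y$.

Finally, suppose that $\Delta=0$. On a line in $e_1$, the divisors $K_F$ and $M$ have degrees $1-n$ and $2$. Hence $t=(n-1)/2$. Pushing forward to $X$ gives \eqref{eq:cond}.
\end{proof}

For surfaces there is a converse whenever the whole Hilbert scheme maps to the Grassmannian.

\begin{proposition}\label{prop:converse}
Let $n=2$, $r\geq 2$ and $2K_X+L\sim_\Q0$. Suppose that every subscheme of length $r$ is independent, and that a general point of $\sigma_r$ lies in the span of a unique set of $r$ points of $X$. Then $\sigma_r^\nu$ is $\Q$-Gorenstein.
\end{proposition}

\begin{proof}
Define $Y$ over all of $\Hilb^r(X)$, which is smooth and irreducible by \cite{Fogarty}. This adds only a set of codimension at least $2$. The map $\nu\colon Y\to S$ is now proper and birational. It contracts $E$, since $\pi(E)$ lies in the cone over $\sigma_{r-1}$.

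For a line bundle $P$ on $X$, let $P^{(r)}$ be the line bundle induced on the Hilbert scheme by $P^{\boxtimes r}$. The Hilbert scheme has canonical class $K_X^{(r)}$, and the tautological bundle of $L$ has determinant $L^{(r)}-\frac12D$. Thus
\[
K_Y\sim_\Q K_X^{(r)}+L^{(r)}-\tfrac12D.
\]
The product of the coefficients is a rational section of $-L^{(r)}$ on $Y$, and by \eqref{eq:product} its divisor is $E-D$. So $2K_Y+E\sim_\Q(2K_X+L)^{(r)}\sim_\Q0$. Pushing forward gives $K_S\sim_\Q0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:triple}}
We show that a failure of (U1) or (U2) forces a strong dependence among Hessians at \textit{general} points. The idea of differentiating a dependence among tangent spaces goes back to Terracini; compare \cite{CC}.

\begin{lemma}\label{lem:hessian}
Let $r\geq3$, and suppose that $(X,L)$ is $(r-1)$-unramified but not $r$-unramified. Let $p_1,\dots,p_{r-1}$ be general points, and let $\cP\subseteq H^0(X,L)$ be the space of sections singular at all of them. Then there are nonzero vectors $v_i\in T_{p_i}X$ such that the map
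\[
\Phi\colon\cP\to\bigoplus_{i=1}^{r-1}T_{p_i}^*X,\qquad h\mapsto\bigl(\Hess_{p_i}h\,(v_i,\cdot)\bigr)_i
\]
has rank at most $n+1$.
\end{lemma}

\begin{proof}
First suppose that (U1) fails, so that the dependent locus contains an irreducible divisor $T$. At least one of the projections $T\to X^{r-1}$ is dominant. After renumbering, it is the one forgetting $p_r$. Near a general point of $T$, the linear relations among the spaces $\spn{2p_i}$ form a nonzero vector bundle. A local section of this bundle is an identity
\begin{equation}\label{eq:relation}
\sum_{i=1}^r\bigl(a_ih+\partial_{v_i}h\bigr)(p_i)=0\qquad\text{for all }h\in H^0(X,L),
\end{equation}
where $a_i$ and $v_i$ are functions on $T$. Every nonzero relation involves all $r$ points. Indeed, the image of $T$ under each projection to $X^{r-1}$ has codimension at most $1$, while (U1) holds for $r-1$. Differentiating \eqref{eq:relation} along a tangent vector $u=(u_1,\dots,u_r)$ to $T$ gives
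\begin{equation}\label{eq:derivative}
\sum_{i=1}^r\bigl(\dot a_ih+\partial_{\dot v_i}h+a_i\partial_{u_i}h+\partial_{u_i}\partial_{v_i}h\bigr)(p_i)=0.
\end{equation}

We claim that a general relation has $v_i\neq0$ for every $i$. Otherwise, for some $i$, all relations near our point have $v_i=0$. A nonzero relation then has $a_i\neq0$. Since $T$ is a divisor and $n\geq2$, there is a tangent vector $u$ to $T$ with $u_i\neq0$ and $u_j=0$ for all $j\neq i$. For this $u$, equation \eqref{eq:derivative} is a relation among the $\spn{2p_j}$, and its first order part at $p_i$ is $a_i\partial_{u_i}\neq0$. This is a contradiction.

Fix a general relation. Let $\cP'\subseteq\cP$ consist of the sections that are also singular at $p_r$. By \eqref{eq:relation}, one of these $n+1$ additional conditions is redundant, so $\cP'$ has codimension at most $n$ in $\cP$. For $h\in\cP'$, equation \eqref{eq:derivative} reads
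\[
\sum_{i=1}^r\Hess_{p_i}h\,(v_i,u_i)=0
\]
for all $u$ tangent to $T$. In other words, the covector $(\Hess_{p_i}h\,(v_i,\cdot))_{i\leq r}$ lies in the conormal line of $T$. So $\Phi$ has rank at most $1$ on $\cP'$, and rank at most $n+1$ on $\cP$.

Now suppose that (U2) fails, and put $Z=\xi\cup p_2\cup\dots\cup p_{r-1}$ with $\xi$ and the $p_i$ general. Since (U2) holds for $r-1$, every nonzero relation among the components of $2Z$ involves each $p_i$ with $i\geq2$. Write its component at such a point as $a_i+\partial_{v_i}$. This time $p_i$ can be moved in any direction while $\xi$ and the other points stay fixed. Differentiating as above shows first that a general relation has $v_i\neq0$ for all $i\geq2$. It then shows that $\Hess_{p_i}h\,(v_i,\cdot)=0$ for every section $h$ vanishing on $2Z$. Let $v_1$ be the direction of $\xi$. By \eqref{eq:2xi}, the same vanishing holds for $i=1$. The sections vanishing on $2Z$ have codimension at most $n+1$ in $\cP$, and this finishes the proof.
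\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
The schemes $2p_1\cup2p_2$ and $2\xi\subset4p_1$ are independent by $3$-jet ampleness. So $(X,L)$ is $2$-unramified.

The hypothesis for $r$ implies the hypothesis for $r-1$ when $r\geq4$. By induction we may therefore assume that $(X,L)$ is $(r-1)$-unramified. By hypothesis, the Hessians of a section in $\cP$ at $p_1$ and $p_2$ can be prescribed arbitrarily. Hence $\Phi$ has rank at least $2n>n+1$ for any choice of nonzero vectors $v_i$. Lemma~\ref{lem:hessian} shows that $(X,L)$ is $r$-unramified.
\end{proof}

\subsection{The Last Secant Variety of a Surface}
For the last proper secant variety there may be no room for two triple points. On a surface we use the following substitute.

\begin{lemma}\label{lem:surface}
Let $n=2$ and $r\geq3$, and suppose that $c=N-3r$ is positive. If $(X,L)$ is $(r-1)$-unramified but not $r$-unramified, then for general $p_1,\dots,p_{r-1}$ there is a curve in $|L|$ with the following properties. It is singular at every $p_i$, and at least $r-3-c$ of the $p_i$ lie on its multiple components.
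\end{lemma}

\begin{proof}
Put $s=r-1$. In Lemma~\ref{lem:hessian} we have $\dim\cP=c+3$, so $\ker\Phi\neq0$. Consider the tuples $([h],p_1,\dots,p_s)\in|L|\times X^s$ such that $h$ is singular with degenerate Hessian at every $p_i$. Some irreducible component $I$ of this locus dominates $X^s$.

At a general point of $I$, let $s'$ be the number of $p_i$ lying on multiple components of $\operatorname{div}h$. The other $p_i$ are isolated singular points. So the general fiber of $I\to|L|$ has dimension at most $s'$, and the image has dimension at least $2s-s'$.

On the other hand, a tangent vector $(\dot h,u_1,\dots,u_s)$ to $I$ satisfies
\[
\dot h(p_i)=0,\qquad d\dot h(p_i)=-\Hess_{p_i}h\,(u_i,\cdot).
\]
Choose a nonzero vector $v_i$ in the kernel of each Hessian. Then $\dot h(p_i)=\partial_{v_i}\dot h(p_i)=0$. These $2s$ conditions are independent, because $2p_1\cup\dots\cup2p_s$ is independent. By generic smoothness, the image of $I$ has dimension at most $N-1-2s$. Comparing the two bounds gives $s'\geq4s-N+1=r-3-c$.
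\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Take $d$ large enough that $L=A^d$ is $3$-jet ample, Theorem~\ref{thm:AH} applies with $m=3$, and \eqref{eq:cond} fails. By Theorem~\ref{thm:canonical}, it suffices to show that $(X,L)$ is $r$-unramified.

By Terracini's lemma and Theorem~\ref{thm:AH}, a proper secant variety $\sigma_r$ has codimension $c=N-r(n+1)$. The scheme in Theorem~\ref{thm:triple} has length
\[
(r-1)(n+1)+2\binom{n+1}{2}=r(n+1)+n^2-1.
\]
If $c\geq n^2-1$, then this scheme is independent by Theorem~\ref{thm:AH}, and Theorem~\ref{thm:triple} applies.

It remains to treat $n=2$ and $c\in\{1,2\}$. By what we have just proved, $(X,L)$ is $(r-1)$-unramified. Suppose that it is not $r$-unramified. Let $\Gamma$ be the reduced union of the multiple components of the curve in Lemma~\ref{lem:surface}. Then $\Gamma\cdot A\leq dA^2/2$, and $\Gamma$ passes through at least $N/3-6$ general points. So $\Gamma$ moves in an algebraic family of at least that dimension. The Picard variety has dimension $q=h^1(\cO_X)$, so some curve $\Gamma'$ in this family satisfies
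\[
h^0(\Gamma')\geq N/3-6-q=\frac{d^2A^2}{6}+O(d).
\]
Now fix a smooth connected curve $C$ in a multiple of $A$. Restricting $\Gamma'-jC$ to $C$ for $j=0,1,\dots$, we find
\[
h^0(\Gamma')\leq\sum_{0\leq j\leq\Gamma'\cdot C/C^2}(\Gamma'\cdot C-jC^2+1)\leq\frac{(\Gamma'\cdot C)^2}{2C^2}+O(d)\leq\frac{d^2A^2}{8}+O(d).
\]
The implied constants depend only on $X$, $A$ and $C$. For large $d$ the two bounds are incompatible, and this proves the first part of the theorem.

Now let $X=\bP^2$ and $d\geq7$. Then $L$ is $3$-jet ample and \eqref{eq:cond} fails. By Theorem~\ref{thm:Mignon}, general double points have maximal rank. So does a union of two general triple points and any number of general double points. This is immediate if $d\geq8$ or if there are no double points. In the remaining case $d=7$, a quadratic Cremona transformation takes the system $(7;3,3,2,2,\dots,2)$ to $(6;2,2,1,2,\dots,2)$, to which Theorem~\ref{thm:Mignon} applies. This settles the case $c\geq3$.

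If $c\in\{1,2\}$, then reducing $N=\binom{d+2}{2}$ modulo $3$ shows that $c=1$ and $3\mid d$. In particular $d\geq9$. Put
\[
s=r-1=\frac{d^2+3d-6}{6}.
\]
If $(X,L)$ is not $r$-unramified, then the curve $\Gamma$ above has degree at most $d/2$ and contains at least $s-3$ of the $s$ general points. There are two cases.
\begin{enumerate}
\item If $\Gamma$ contains all $s$ points, then $s\leq d(d+6)/8$.
\item Otherwise the residual curve to $2\Gamma$ is singular, so it has degree at least $2$. Then $\deg\Gamma\leq(d-2)/2$, and $s-3\leq(d-2)(d+4)/8$.
\end{enumerate}
Both inequalities fail for $d\geq9$.

Finally, let $d=6$ and $2\leq r\leq7$. Then $2K_X+L\sim0$, and every subscheme of length $r$ is independent. By \cite[Theorem 1.1]{COV}, a general ternary sextic of rank $r\leq8$ has a unique decomposition as a sum of $r$ sixth powers. So Proposition~\ref{prop:converse} applies. \qed

\begin{corollary}\label{cor:lc}
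There is an integer $r_0$, depending only on $X$, with the following property. If $r\geq r_0$ and $(X,L)$ is $r$-unramified, then there is no effective $\Q$-divisor $\Delta$ for which $(\sigma_r^\nu,\Delta)$ is log canonical. In particular, this applies to the secant varieties in the first part of Theorem~\ref{thm:main} with $r\geq r_0$.
\end{corollary}

\begin{proof}
Suppose that $\Delta$ exists. The divisor $M$ is linearly equivalent to an effective divisor, because $N>(r-1)(n+1)$. By Theorem~\ref{thm:canonical}, some positive multiple of $-K_F$ has a nonzero section. By semicontinuity, the same holds for the blowup of $X$ at any $r-1$ or fewer distinct points.

Choose a very ample divisor $C$ with $-K_X\cdot C^{n-1}<(n-1)C^n$, and put $r_0=C^n+1$. Let $F'$ be the blowup at the $C^n$ points in which $n$ general members of $|C|$ meet. Then $C-\sum e_i$ is base point free on $F'$, but
\[
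-K_{F'}\cdot\Bigl(C-\sum e_i\Bigr)^{n-1}=-K_X\cdot C^{n-1}-(n-1)C^n<0.
\]
So no positive multiple of $-K_{F'}$ is effective, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:SV}}\label{sec:SV}
The group $\prod\mathrm{GL}_{n_i+1}$ acts irreducibly on $V$. By the numerical hypothesis, Lemma~\ref{lem:stationary} applies whenever $s\leq r-1$ and $\dim W\leq(e+1)(n+1)$. Taking $W=\spn{2p}$ repeatedly, we see that $r$ general double points are independent.

\smallskip\noindent\textit{Condition \textup{(U1)}.}
Let $\ell\subset X$ be a line in one of the factors, and let $W=\sum_{x\in\ell}\spn{2x}$. The conormal bundle of $\ell$ is a sum of $n-1$ line bundles of nonpositive degree. Hence
\[
\dim W\leq h^0(L\otimes\cO_X/I_\ell^2)\leq n(e+1).
\]
By Lemma~\ref{lem:stationary}, for general $p_1,\dots,p_{r-1}$ the scheme $2p_1\cup\dots\cup2p_{r-1}\cup2x$ is independent for \textit{every} $x\in\ell$. So the complete curve $\{(p_1,\dots,p_{r-1})\}\times\ell$ misses the closure of the dependent locus. By symmetry, the same holds with $\ell$ in any of the $r$ positions.

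Now $X^r$ is a product of projective spaces, so every nonzero effective divisor on it has positive degree on one of these curves. Therefore the dependent locus contains no divisor.

\smallskip\noindent\textit{Condition \textup{(U2)}.}
By Lemma~\ref{lem:stationary} with $W=\spn{2\xi}$, it is enough to show that $2\xi$ is independent for general $\xi$. Use the standard affine coordinates centered at the support of $\xi$. Then $V$ is the quotient of the ring of constant coefficient differential operators by the monomials that have degree greater than $d_i$ in the $i$-th group of variables for some $i$. This quotient ring is graded by total degree. By \eqref{eq:2xi}, we must check two facts about a general linear element $v=v_1+\dots+v_k$: that $v^3\neq0$, and that multiplication by $v$ is injective in degree one.

The first holds because $\sum d_i\geq3$. For the second, suppose that $vw=0$ with $w=w_1+\dots+w_k$ linear. Then $v_iw_j+v_jw_i=0$ for all $i\neq j$. If some $d_i\geq2$, then also $v_iw_i=0$, so $w_i=0$ and hence $w=0$. Otherwise $k\geq3$, and $w_i=c_iv_i$ for scalars $c_i$ satisfying $c_i+c_j=0$ whenever $i\neq j$. Again $w=0$.

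\smallskip\noindent\textit{The numerical condition.}
We have shown that $(X,L)$ is $r$-unramified. If $\sigma_r^\nu$ is $\Q$-Gorenstein, then \eqref{eq:cond} gives $2(n_i+1)=(n-1)d_i$ for all $i$. Summing over $i$ and using $k\leq\sum d_i$, we get $(n-3)\sum d_i\leq2n$. Since $\sum d_i\geq3$, this forces $n\leq9$. The solutions are as follows.
\[
\begin{array}{l|l|c@{\qquad\quad}l|l|c}
X & (d_i) & N & X & (d_i) & N\\ \hline
\bP^2 & (6) & 28 & \bP^5 & (3) & 56\\
\bP^1\times\bP^1 & (4,4) & 25 & \bP^3\times\bP^1\times\bP^1 & (2,1,1) & 40\\
\bP^3 & (4) & 35 & (\bP^1)^5 & (1,1,1,1,1) & 32\\
\bP^2\times\bP^1 & (3,2) & 30 & \bP^5\times\bP^2 & (2,1) & 63\\
(\bP^1)^3 & (2,2,2) & 27 & (\bP^3)^3 & (1,1,1) & 64\\
\bP^2\times\bP^2 & (2,2) & 36 & & &
\end{array}
\]
In each case $N<(e+1)(n+1)^2$, contrary to the hypothesis. \qed

\end{document}
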